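\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\BD}{\mathrm{BD}^{*}}
\newcommand{\Mcsp}[3]{\mathsf{MaxCSP}(#1)[#2,#3]}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator*{\avg}{avg}

\title{The Linear-Query Threshold of Almost Every Binary CSP}
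\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogdanov, Obata and Trevisan (\textit{FOCS, 2002}) asked for the optimal gap at which a constraint satisfaction problem (CSP) requires $\Omega(n)$ queries in the bounded-degree model. We answer this question, up to a polylogarithmic factor in the alphabet size $q$, for almost every regular binary predicate. If each value is compatible with $D$ values, and the predicate is applied to shifted variables, then the soundness at which testing satisfiability starts to require $\Omega(n)$ queries is $\widetilde\Theta(D/q+D^{-2})$. Below this threshold, $n^{1-\delta}$ queries suffice on every instance.

For the family of all binary predicates, we place the threshold between $q^{-4/5}$ and $q^{-2/3}$, up to logarithmic factors. In particular, sublinear-query algorithms solve gap problems that are $\mathbf{NP}$-hard, with a margin polynomial in $q$.

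The lower bound rests on a self-normalized moment inequality for decision trees. The algorithm combines subspace enumeration with a procedure that removes vertices whose random walks collide too often.
\end{abstract}

\tableofcontents

\section{Introduction}

A sublinear-query algorithm cannot compute the value of a constraint satisfaction problem (CSP) exactly, but it may be able to tell a satisfiable instance from one of small value. This paper is about how small that value has to be. We consider constraints on two variables.

\begin{definition}
A \emph{binary template} $\Gamma$ is a set of relations $R:\Z_q\times\Z_q\to\{0,1\}$, where $q\ge2$. We also regard relations as $q\times q$ matrices. An \emph{instance} $I$ is a multi-set of constraints, each applying a relation of $\Gamma$ to an ordered pair of distinct variables. Its \emph{value} $\val_I$ is the largest fraction of constraints satisfied by one assignment.
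\end{definition}

We use the bounded-degree model of Goldreich and Ron~\cite{GR02}, in the notation of Fei~\cite{Fei}.

\begin{definition}
In the model $\BD(d,\alpha,n)$, the instance has $n$ variables and at least $\alpha n$ constraints, and each variable occurs in at most $d$ constraints. A query to a variable returns a constraint on it that has not been seen yet, if there is one. An algorithm for $\Mcsp{\Gamma}{c}{s}$ must accept if $\val_I\ge c$ and reject if $\val_I\le s$, each with probability at least $2/3$.
\end{definition}

\subsection{The Linear-Query Threshold}

Fei~\cite{Fei} proved that for every template of unbounded width, $\Mcsp{\Gamma}{1}{s}$ requires $\Omega(n)$ queries for \emph{some} $s<1$. Yoshida~\cite{Yos26b} proved that this happens for no other template. It is thus known which templates are hard. The next question is where the hardness begins.

\begin{definition}
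The \emph{linear-query threshold} $s^*(\Gamma)$ is the infimum of all $s<1$ such that, for some $d$ and $\alpha$, the problem $\Mcsp{\Gamma}{1}{s}$ requires $\Omega(n)$ queries in $\BD(d,\alpha,n)$. If there is no such $s$, we set $s^*(\Gamma)=1$.
\end{definition}

The problem of determining $s^*(\Gamma)$ goes back to Bogdanov, Obata and Trevisan~\cite{BOT02}, and it is listed as open in~\cite{Fei}. For linear equations on three variables the threshold is the value of a random assignment~\cite{BOT02}. We determine it for templates in which a second quantity competes with the random assignment.

\begin{definition}
For $1\le D<q$, a relation $R$ is \emph{$D$-regular} if each row and each column contains $D$ ones. We write $\sigma(R)=\|R-\frac Dq\one\one^T\|$ for its second singular value. The template $\Gamma_R$ consists of the shifts $(a,b)\mapsto R(a+g,b+h)$, for $g,h\in\Z_q$.
\end{definition}

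Shifts play the role of literals. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that every $D$-regular relation $R$ on $\Z_q$, with $\sigma=\sigma(R)$, satisfies
\[
\max\left\{\frac Dq,\ \frac{c}{\sigma^4\log^5q}\right\}\ \le\ s^*(\Gamma_R)\ \le\ \frac{2D}{q}+C\left(\frac\sigma D\right)^4\log^3q .
\]
In particular, if $\sigma=O(\sqrt D)$, then up to factors polylogarithmic in $q$,
\[
s^*(\Gamma_R)=\widetilde\Theta\left(\frac Dq+\frac1{D^2}\right).
\]
\end{theorem}

For every $1\le D\le q/2$, a uniformly random $D$-regular relation has $\sigma=O(\sqrt D)$ with probability $1-o(1)$ as $q\to\infty$~\cite{TY19,Zhu}. So the theorem applies to almost every regular predicate of each such density. For $D=q^\gamma$ the threshold is $q^{-\min\{2\gamma,\,1-\gamma\}+o(1)}$, with a transition at $\gamma=1/3$. Explicit examples are the incidence relations of generalized quadrangles and hexagons of order $(r,r)$, whose spectra are given in~\cite{Tan84}. Their thresholds are $\widetilde\Theta(q^{-2/3})$ and $\widetilde\Theta(q^{-2/5})$, respectively.

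Our algorithm also applies to arbitrary relations.

\begin{theorem}\label{thm:all}
Let $\Gamma_q$ be the template of all binary relations on $\Z_q$. Then
\[
c\,q^{-4/5}/\log q\ \le\ s^*(\Gamma_q)\ \le\ C\,q^{-2/3}\log q .
\]
\end{theorem}

Both theorems follow from a hardness result and an algorithm, which we state separately.

\begin{theorem}\label{thm:hard}
Let $R$ be $D$-regular, and put $\rho=D/q$ and $\xi=(\sigma(R)/D)^4\log^3q$. If $s=\rho+C(\sqrt{\rho\xi}+\xi)$ is less than $1$, then $\Mcsp{\Gamma_R}{1}{s}$ requires $\Omega(n)$ queries in $\BD(d,\alpha,n)$ for some $d,\alpha$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $\Gamma$ be a binary template on $\Z_q$, and let $1\le\sigma\le q$. Suppose that either
\begin{enumerate}
\item[(1)] every relation of $\Gamma$ is within operator norm $\sigma$ of a multiple of $\one\one^T$, or
\item[(2)] $\sigma\ge q^{1/5}/\log q$.
\end{enumerate}
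Let $s=c/(\sigma^4\log^5q)$. Then for all $d$ and $\alpha$, the problem $\Mcsp{\Gamma}{1-s}{s}$ can be solved in $\BD(d,\alpha,n)$ with $O_{q,d,\alpha}(n^{1-c/\log q})$ queries.
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that a random assignment gives $\val_I\ge D/q$ for every instance of $\Gamma_R$. Note also that $\sigma(R)^2\ge D(q-D)/(q-1)\ge1$, by computing the Frobenius norm. To deduce Theorem~\ref{thm:all}, use case (2) with $\sigma=\max\{1,q^{1/5}/\log q\}$, and use Theorem~\ref{thm:hard} for a random relation with $D=\lceil q^{1/3}\log q\rceil$.

\subsection{Discussion: Queries vs.\ Other Resources}

\subsubsection{Sublinear Queries vs.\ Constant Queries}

The power of constant-query algorithms is governed by the basic linear program, whose integrality gaps give $\Omega(\sqrt n)$ lower bounds~\cite{Yos11}. That program has value $1$ on every instance of $\Gamma_R$, so it certifies nothing beyond $D/q$. For $D\ll q^{1/3}$, Theorem~\ref{thm:main} shows that $n^{1-\delta}$ queries do polynomially better, and says by how much.

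Earlier algorithms beyond $\sqrt n$ queries include the testers for bounded-width CSPs~\cite{Yos26b} and algorithms for Max-Cut or Unique Games. The latter work on expanders~\cite{PY23}, on clusterable graphs~\cite{JK24}, or with completeness $1-O(1/\log n)$~\cite{Yos26a}. Theorem~\ref{thm:alg} assumes nothing about the constraint graph. On the other side, bounds of the form $n^{1/2+\Omega(1)}$ are known for noisy equations on two variables~\cite{Yos11,CKKMP}. The linear bounds of~\cite{BOT02,Fei} come from linear equations whose small subsystems have exactly uniform right-hand sides. In our hard instances every cycle is biased, and we must show that the biases cannot be accumulated.

\subsubsection{Sublinear Queries vs.\ Polynomial Time}

Minzer and Zheng~\cite{MZ24} proved that for every $\varepsilon>0$, every sufficiently large power of two $q$, and every $\tau>0$, it is $\mathbf{NP}$-hard to distinguish binary CSPs of value at least $1-\tau$ from those of value at most $q^{-1+\varepsilon}$. By Lemma~\ref{lem:regular} below, this remains true for bounded degree under randomized reductions, with a constant-factor loss in soundness. Theorem~\ref{thm:alg} solves a harder problem, with soundness about $q^{-4/5}$, in sublinearly many queries. Fei~\cite{Fei} asked in passing whether useful algorithms can have sublinear query complexity but super-polynomial running time. Ours is such an algorithm, and unless $\mathbf{NP}\subseteq\mathbf{BPP}$ the running time cannot be made polynomial.

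\subsubsection{Where the Fourth Power Comes From}

The following heuristic is not used in the proofs. Plant a solution in a random $\Delta$-regular instance of $\Gamma_R$. One constraint creates a correlation $\theta=\sigma/D\approx D^{-1/2}$ between its two variables. Explore two balls of radius $L$, with $\Delta^L$ slightly below $n$. They are joined by about $\Delta^{2L}/n$ paths, each carrying a correlation $\theta^{2L}$. The signal-to-noise ratio is therefore about $(\Delta\theta^4)^L$, and the critical degree is $\theta^{-4}\approx D^2$. (With the whole instance in view, one expects instead the Kesten--Stigum degree $\theta^{-2}$; see~\cite{MNS15}.) An unplanted instance of degree $D^2$ has value about $D/q+D^{-2}$.

Turning this into a lower bound requires handling algorithms that steer their exploration by the constraints they have seen. Section~\ref{sec:tree} shows that such steering gains only a logarithmic factor per edge. Turning it into an algorithm requires handling arbitrary graphs, in which a few dense regions can drown the signal. Section~\ref{sec:clean} removes these regions, at a cost only slightly above that of exploring the balls.

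\subsection{Open Problems}

Our bounds lose powers of $\log q$, so they do not locate the threshold of a fixed small template such as $3$-colorability. They also leave a gap for relations with a large second singular value.

\begin{question}
Is $s^*(\Gamma_q)=q^{-2/3+o(1)}$?
\end{question}

\begin{question}
What is the threshold of a random predicate of arity $k\ge3$ with between $q$ and $q^2$ satisfying tuples?
\end{question}

\section{Preliminaries}

Logarithms are in base $2$, and $c,C$ denote positive absolute constants. We take $n$ to be large. The constants in query bounds may depend on $q,d,\alpha$. Graphs may have parallel edges, and $\avg_{w\sim v}$ is an average over the edges at $v$. The norm $\|\cdot\|$ is Euclidean for vectors and is the operator norm for matrices.

The algorithm works on regular bipartite instances. The following degree reduction, in the spirit of~\cite{Tre01}, is proved in Appendix~\ref{app:regular}.

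\begin{lemma}\label{lem:regular}
Let $I$ be an instance with $m$ constraints, and let $\Delta\ge1$. There is a random instance $J$ over the same template, on a $\Delta$-regular bipartite graph with $2m$ vertices, such that $\val_J\ge\val_I$ and, with probability at least $1-q^{-m}$,
\[
\val_J\le\max\{220\,\val_I,\ 3\log q/\Delta\}.
\]
If $I$ is given in $\BD(d,\alpha,n)$, one can sample a uniform vertex of $J$, or list the constraints at a vertex of $J$, with $O_{d,\alpha,\Delta}(1)$ expected queries.
\end{lemma}

For the lower bound we need two facts about random graphs, proved in Appendix~\ref{app:random}.

\begin{definition}
A set $F$ of edges is a \emph{core} if every vertex that it touches has degree at least $2$ in $F$. The empty set is a core. We write $\beta(F)$ for the cycle rank of $F$: the number of edges, minus the number of vertices touched, plus the number of components. A graph is \emph{sparse} if every vertex set $U$ spans at most $2|U|$ edges.
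\end{definition}

\begin{lemma}\label{lem:random}
Let $G$ be the union of $\Delta$ independent uniform perfect matchings between two sets of $n/2$ vertices.
\begin{enumerate}
\item[(1)] The expected number of cores with $m\ge1$ edges is at most $(e^2\Delta)^m$.
\item[(2)] With probability $1-o(1)$, every subgraph on at most $n/(2e^3\Delta^2)$ vertices is sparse.
\end{enumerate}
\end{lemma}

\section{Main Lemma on Decision Trees}\label{sec:tree}

Let $(\ell_e)_{e\in E}$ be finitely many independent random \emph{labels}. For each $F\subseteq E$, let $f_F$ be a function of the labels in $F$. Assume that $|f_F|\le c_F$, and that $f_F$ has mean zero in each label of $F$ when the others are fixed. If $H\subseteq E$ is fixed, orthogonality bounds the second moment of $\sum_{F\subseteq H}f_F$ by $\sum_{F\subseteq H}c_F^2$. We need a substitute when $H$ is chosen adaptively. Martingale bounds of this flavor appear in~\cite{SS10,GTW21}. The feature of the version below is that the sum is normalized by a quantity depending on $H$.

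\begin{lemma}\label{lem:tree}
Let $H$ be the set of labels read by a deterministic decision tree, and let $p\ge2$ be an integer. Put
\[
Z=\sum_{F\subseteq H}f_F,\qquad Y=\sum_{F\subseteq H}(8p)^{|F|}c_F^2,\qquad \omega=4\cdot2^{-p}.
\]
Then, with the convention $0/0=0$,
\[
\E\left[\frac{Z^{2p}}{Y^{p-1}}\right]\le\sum_{F\subseteq E}\omega^{|F|}c_F^2 .
\]
\end{lemma}

\begin{proof}
Write $\varphi(z,y)=z^{2p}/y^{p-1}$.

\paragraph{Step 1: one label.} Let $z$ be a real number and $X$ a bounded random variable of mean zero. The uniform smoothness of $L^{2p}$ gives $\|z+X\|_{2p}^2\le z^2+(2p-1)\|X\|_{2p}^2$; see~\cite{Rio09}. The function $(a,y)\mapsto a^p/y^{p-1}$ on nonnegative pairs is convex and homogeneous of degree one, hence subadditive. Therefore
\begin{equation}\label{eq:onestep}
\E\,\varphi(z+X,\,y+8py')\le\varphi(z,y)+\frac{(2p-1)^p}{(8p)^{p-1}}\,\E\,\varphi(X,y')\le\varphi(z,y)+\omega\,\E\,\varphi(X,y').
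\end{equation}
The last inequality uses $8p/4^p\le4\cdot2^{-p}$.

\paragraph{Step 2: a supermartingale.} Consider a node of the tree at which the set $H'$ has been read. For $S\subseteq E\setminus H'$, define
\[
Z_S=\sum_{F\subseteq H'}f_{F\cup S},\qquad Y_S=\sum_{F\subseteq H'}(8p)^{|F|}c_{F\cup S}^2 .
\]
Here $Z_S$ is a function of the unread labels in $S$, and it vanishes if $Y_S=0$. Let
\[
\Psi=\sum_{S\subseteq E\setminus H'}\omega^{|S|}\,\E_{\ell_S}\varphi(Z_S,Y_S).
\]
When the tree reads $e$, the terms with $e\in S$ disappear. For $e\notin S$, the pair $(Z_S,Y_S)$ becomes $(Z_S+Z_{S\cup\{e\}},\,Y_S+8pY_{S\cup\{e\}})$. Since $Z_{S\cup\{e\}}$ has mean zero in $\ell_e$, inequality~\eqref{eq:onestep} shows that $\Psi$ is a supermartingale. At the root it is at most $\sum_F\omega^{|F|}c_F^2$. At a leaf it is at least $\varphi(Z,Y)$.
\end{proof}

\section{Hardness above the Threshold}

In this section we prove Theorem~\ref{thm:hard}. Put
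\[
\theta=\sigma(R)/D\in[1/q,1],\qquad p=\lceil\log(60q^{10})\rceil,\qquad \Delta=\lfloor(192p\theta^2)^{-2}\rfloor\le q^4 .
\]
The assumption $s<1$, with $C$ large, ensures $\Delta\ge1$. Hence $\log q/\Delta=O(\xi)$. We take $n$ even, adding an isolated variable if necessary.

\subsection{The YES and NO Distributions}

\begin{definition}
Sample $G$ as in Lemma~\ref{lem:random}. Each edge $e=(u,v)$ receives a label $\ell_e=(g,h)\in\Z_q^2$ and carries the constraint $R(x_u+g,x_v+h)=1$.
\begin{itemize}
\item In $\Dno$, the labels are independent and uniform.
\item In $\Dyes$, first draw $x\in\Z_q^n$ uniformly. Then draw the labels independently, each uniformly among those whose constraint $x$ satisfies.
\end{itemize}
\end{definition}

Instances from $\Dyes$ are satisfiable. Under $\Dno$, a fixed assignment satisfies a $\mathrm{Binomial}(\Delta n/2,\rho)$ number of constraints. By Bernstein's inequality and a union bound over the $q^n$ assignments, the value is at most
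\[
\rho+O\big(\sqrt{\rho\log q/\Delta}+\log q/\Delta\big)\le s
\]
with probability $1-o(1)$.

Fix a deterministic algorithm making at most $\delta n$ queries, where $\delta\le1/4$ will be chosen later. The oracle answers a query with the unseen edge from the first possible matching, and also reveals which matching it is. We may assume that query $t$, made at a vertex $a_t$, reveals a new edge $\{a_t,b_t\}$. Let $H_t$ be the graph of the first $t$ edges, and let $H$ be the final graph. Under $\Dno$, given the past, $b_t$ is uniform over a set of at least $n/4$ vertices.

\subsection{The Likelihood Ratio}

For an edge $e=(u,v)$ with label $(g,h)$, put $t_e(x)=R(x_u+g,x_v+h)/\rho-1$. The graph has the same law in both distributions and is independent of $x$. So the likelihood ratio of the transcript is
\begin{equation}\label{eq:LR}
\mathcal L=\E_x\prod_{e\in H}(1+t_e(x))=1+\sum_{\emptyset\ne F\subseteq H}f_F,\qquad\text{where }f_F=\E_x\prod_{e\in F}t_e(x).
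\end{equation}
Under $\Dno$, the function $f_F$ has mean zero in each label of $F$.

\begin{lemma}\label{lem:diagram}
If $F$ is not a core, then $f_F=0$. If $F$ is a core, then $|f_F|\le\theta^{|F|}q^{3\beta(F)}$ for all labels.
\end{lemma}

\begin{proof}
By regularity, $t_e$ has mean zero in each of its two variables. This gives the first claim.

For the second, mark the vertices of degree at least $3$, and one vertex on each component that is a cycle. The marked vertices cut $F$ into at most $3\beta(F)$ paths, possibly closed. Average the product along a path of length $k$ over its interior vertices. The result is $q$ times an entry of a product of $k$ matrices. Each of these is a shifted or transposed copy of $(R-\rho\one\one^T)/D$, and so has norm $\theta$. The result is thus at most $q\theta^k$ in absolute value.
\end{proof}

\subsection{Counting the Cores That an Algorithm Finds}

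\begin{lemma}\label{lem:cores}
Let $\zeta=1/(12\sqrt\Delta)$, $Q=q^6$ and $\gamma=96Q\Delta\delta$. Under $\Dno$,
\[
\E\Big[\one\{H\text{ is sparse}\}\sum_{\text{cores }F\subseteq H}(\zeta e^{-\gamma})^{|F|}Q^{\beta(F)}\Big]\le e^\gamma .
\]
\end{lemma}

\begin{proof}
By Hall's theorem, a sparse graph has an orientation with out-degrees at most $2$. If its degrees are at most $\Delta$, its adjacency matrix $A$ therefore satisfies $\|A\|\le2\sqrt{2\Delta}$. So the $n\times n$ matrix $\sum_{k\ge0}(\zeta A)^k$ has norm at most $2$. Call this matrix $\cG_t$ for the graph $H_{t-1}$, and $\cG$ for $H$, whenever these graphs are sparse. Write $\one_F$ for the indicator vector of the vertices touched by $F$.

\paragraph{Step 1: the cores created by one query.} Let $F\subseteq H_t$ be a core containing the new edge $\{a,b\}=\{a_t,b_t\}$. Delete this edge, and then repeatedly delete pendant edges. What remains is a core $F'\subseteq H_{t-1}$, the \emph{parent} of $F$. It satisfies $\beta(F)\le\beta(F')+1$. Only $a$ and $b$ can have degree one after the first deletion. Hence the pendant edges form one of the following:
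\begin{itemize}
\item a path from $a$ to $b$;
\item two edge-disjoint paths, from $a$ to $F'$ and from $b$ to $F'$;
\item three edge-disjoint paths, from $a$, from $b$ and from $F'$ to a common vertex.
\end{itemize}
Paths of length zero are allowed. The sum of $\zeta^{|F|-|F'|}$ over the children $F$ of $F'$ is thus at most
\[
\cG_t(a,b)+(\cG_t\one_{F'})(a)\,(\cG_t\one_{F'})(b)+\sum_{v}\cG_t(a,v)\,\cG_t(v,b)\,(\cG_t\one_{F'})(v).
\]
We have $(\cG_t\one_{F'})(v)\le2\|\one_{F'}\|\le2|F'|$, and $\cG_t\le\cG_t^2$ entrywise. Now average over $b$. The expected sum of $\zeta^{|F|-|F'|}Q^{\beta(F)-\beta(F')}$ over the children is at most $r_t(F')$, where for any edge set $F$ we define
\[
r_t(F)=\frac{4Q}{n}\Big[(1+2|F|)\,(\cG_t^2\one)(a_t)+(\cG_t\one_F)(a_t)\,\langle\one,\cG_t\one_F\rangle\Big].
\]

\paragraph{Step 2: a supermartingale.} Let
\[
\Psi_t=\one\{H_t\text{ is sparse}\}\sum_{\text{cores }F\subseteq H_t}\zeta^{|F|}Q^{\beta(F)}\exp\Big(-\sum_{k\le t}r_k(F)\Big).
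\]
Each $r_k$ is monotone in $F$, so the exponential factor of a child is at most that of its parent. Also, $r_t(F')$ is determined before query $t$ is answered. By Step 1 and the inequality $e^{-r}(1+r)\le1$, the sequence $\Psi_t$ is a supermartingale. It starts at $\Psi_0=1$.

\paragraph{Step 3: the total rate.} Suppose that $H$ is sparse, and let $F\subseteq H$ be a core. We have $\cG_t\le\cG$ entrywise. Each vertex of $H$ is queried at most $\Delta$ times. Moreover $\|\one_H\|^2\le2\delta n$ and $\|\one_F\|^2\le|F|$. Hence
\[
\sum_tr_t(F)\le\frac{4Q\Delta}{n}\Big[(1+2|F|)\langle\one_H,\cG^2\one_H\rangle+\langle\one_H,\cG\one_F\rangle^2\Big]\le32Q\Delta\delta\,(1+3|F|)\le\gamma(1+|F|).
\]
The lemma follows by substituting this into the final value of $\Psi_t$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Work under $\Dno$. Choose $\delta>0$ so that $\gamma\le10^{-6}$ and $2\delta\le1/(2e^3\Delta^2)$. Then $H$ is sparse with probability $1-o(1)$, by Lemma~\ref{lem:random}(2).

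Conditioned on $G$, the algorithm is a decision tree on the labels. Apply Lemma~\ref{lem:tree} to the functions in~\eqref{eq:LR}, with $f_\emptyset=0$. Take $c_F=\theta^{|F|}q^{3\beta(F)}$ for nonempty cores and $c_F=0$ otherwise. Then $Z=\mathcal L-1$ and $c_F^2\le q^{6|F|}$. Our choice of $p$ gives $\omega q^6e^2\Delta\le1/2$. Averaging over $G$ and using Lemma~\ref{lem:random}(1), we get
\[
\E\big[Z^{2p}/Y^{p-1}\big]\le\sum_{m\ge1}(\omega q^6e^2\Delta)^m\le1 .
\]
Our choice of $\Delta$ gives $8p\theta^2\le\zeta/2\le\zeta e^{-\gamma}$. Removing the empty core from the sum in Lemma~\ref{lem:cores} yields
\[
\E\big[\one\{H\text{ is sparse}\}\,Y\big]\le e^\gamma-1+o(1).
\]
By Markov's inequality, with probability at least $0.98$ we have both $Y\le10^{-3}$ and $Z^{2p}\le100\,Y^{p-1}$. Since $p\ge5$, these imply $|Z|\le0.1$.

The total variation distance between the two laws of the transcript is therefore $\E(1-\mathcal L)_+\le0.12$. The same bound holds for randomized algorithms by averaging. A correct algorithm would distinguish the two laws with advantage $1/3-o(1)$, so it must make more than $\delta n$ queries.
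\end{proof}

\section{The Cleaning Procedure}\label{sec:clean}

We turn to Theorem~\ref{thm:alg}. Given $\sigma$, set
\[
\Delta=\lceil C_0\sigma^4\log^6q\rceil,\quad \eta=\frac{48\log q}{\Delta},\quad T=C_1\log^2\Delta,\quad \Lambda=\frac{c_1}{T\eta},\quad \theta=\frac1{16\sigma},\quad L=\Big\lfloor\frac{\log n}{20\log\Delta}\Big\rfloor .
\]
The absolute constants $C_1\ge1$ and $c_1\le1$ are fixed in the proof of Lemma~\ref{lem:clean}, independently of $C_0$. Since $\log\Delta=O(\log C_0\cdot\log q)$, we can then take $C_0\ge480$ large enough that
\begin{equation}\label{eq:params}
16\le\Lambda\le\Delta,\qquad \Lambda^2\theta^4\ge20\Delta,\qquad \theta^{-2}\le\Delta,\qquad \eta\le0.01 .
\end{equation}

In this section only the constraint graph matters. It is $\Delta$-regular and bipartite, on a set $V$ of $N=\Theta(n)$ vertices. Let $W$ be its random-walk matrix. We construct nested sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_L$, such that walks confined to them rarely collide. With $P_j$ the coordinate projection onto $V_j$, put
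\[
B_0=I,\qquad B_j=P_jWB_{j-1},\qquad G_j=B_jB_j^T .
\]
Counting collisions of walks is an idea of Goldreich and Ron~\cite{GR11}. Here it is applied recursively, and the cost of the recursion is critical.

\subsection{The Construction}

Suppose that $V_0,\dots,V_{j-1}$ have been defined. Each $v\in V_{j-1}$ undergoes the following test, with independent randomness.

\paragraph{Step 1: sampling.} Draw a $\mathrm{Poisson}(\Lambda^j)$ number of independent random walks of length $2j$ from $v$. Index the vertices of such a walk as
\[
v,\ v_{j-1},\ \dots,\ v_1,\ v_0,\ v_1',\ \dots,\ v_j' .
\]

\paragraph{Step 2: counting.} For $0\le i<j$, call a walk \emph{$i$-valid} if $v_k\in V_k$ for all $k<j$, and $v_k'\in V_k$ for all $1\le k\le i$. Let $K_i$ be the number of unordered pairs of $i$-valid walks with the same endpoint.

\paragraph{Step 3: removal.} Put $Z=\sum_{i<j}\Lambda^{-(j-1-i)}K_i$. Remove $v$ with probability $\min\{1,Z\}$. The vertices that survive form $V_j$.

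\medskip
All random choices are fixed in advance, so membership in $V_j$ can be evaluated consistently on demand.

\begin{lemma}\label{lem:cost}
With probability $1-o(1)$, for all $v$ and $j\le L$, one can decide whether $v\in V_j$ with $O((10\Delta)^j\log n)$ queries.
\end{lemma}

\begin{proof}
With probability $1-o(1)$, every test at level $j$ uses at most $2\Lambda^j+10\log n$ walks. Let $\mathrm{cost}(j)$ be the worst-case cost at level $j$.

First decide whether $v\in V_{j-1}$, and generate the walks. For each $k\ge1$, the walks visit at most $\Delta^k$ distinct vertices at step $k$. So the conditions on the unprimed vertices take at most $\Delta^k$ calls at level $j-k$. We can now list the pairs counted by $K_0$.

Next proceed through $i=0,1,\dots,j-1$. If $K_i\ge\Lambda^{j-1-i}$, then $Z\ge1$, and we remove $v$ at once. Otherwise, if $i<j-1$, test $v'_{i+1}$ only on the walks that occur in these $K_i$ pairs. This determines the pairs counted by $K_{i+1}$. It takes at most $2\Lambda^k$ calls at level $j-k$, where $k=j-1-i$. Altogether
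\[
\mathrm{cost}(j)\le\sum_{k=1}^j4\Delta^k\,\mathrm{cost}(j-k)+O((2\Delta)^j\log n).
\]
The lemma follows by induction, since $\sum_{k\ge1}4\cdot10^{-k}<1/2$.
\end{proof}

For every $v\in V$ and $0\le i<j\le L$, define
\[
p_{j,i}(v)=e_v^TWB_{j-1}B_i^TW^{j-i},\qquad m_j(v)=\frac12\sum_{i<j}\Lambda^{j+i+1}\|p_{j,i}(v)\|^2 .
\]
The vector $p_{j,i}(v)$ lists the probabilities that a walk is $i$-valid and ends at each vertex. So $m_j(v)$ is determined by the earlier levels, and given those levels it equals $\E Z$. Let
\[
\overline m(v)=\sum_{j=1}^Lm_j(v)\,\one\{v\in V_j\}.
\]

\begin{lemma}\label{lem:tail}
For every $v$ and every $t\ge1$, we have $\P[\overline m(v)\ge t]\le e^{-\sqrt t/34}$.
\end{lemma}

\begin{proof}
Condition on the levels below $j$, and write $m=m_j(v)$ and $h(m)=\min\{m,\sqrt m\}$. We claim that $v$ survives level $j$ with probability at most $e^{-h(m)/34}$.

Suppose first that $m\le1$. The numbers of $i$-valid walks ending at the different vertices are independent Poisson variables. For $X\sim\mathrm{Poisson}(\mu)$ we have $\mathrm{Var}\binom X2=\mu^2/2+\mu^3$. Hence $\mathrm{Var}\,K_i\le\E K_i+3(\E K_i)^{3/2}$. With $k=j-1-i$, the term $\Lambda^{-k}K_i$ has mean at most $m$, and so has variance at most $4m\Lambda^{-k/2}$. Adding standard deviations and using $\Lambda\ge16$ gives $\E Z^2\le17m$. Since $\min\{1,z\}\ge2z/17-z^2/17^2$ for $z\ge0$, the removal probability is at least $m/17$.

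Suppose next that $m>1$. Split the walks at random into $r=\lceil\sqrt m\rceil$ independent Poisson samples, with statistics $Z^{(1)},\dots,Z^{(r)}$. Each has mean $m/r^2\le1$, and the first case applies to each. We have $Z\ge\sum_lZ^{(l)}$, so $(1-Z)_+\le\prod_l(1-Z^{(l)})_+$. The survival probability is thus at most $e^{-m/(17r)}\le e^{-\sqrt m/34}$. This proves the claim.

It follows that $\one\{v\in V_j\}\exp\big(\sum_{k\le j}h(m_k(v))/34\big)$ is a nonnegative supermartingale in $j$. As $h$ is subadditive, the maximal inequality gives the lemma.
\end{proof}

\subsection{Local Partitions}

We will show that few vertices are removed, unless the graph can be cut into small pieces that retain many edges. The pieces come from two families of nonnegative, nonzero vectors indexed by $w\in V$:
\[
X_w=\bigoplus_{j=0}^{L-1}\Lambda^j\,e_w^TG_j,\qquad\qquad Y_w=\bigoplus_{0\le i<j\le L}\Lambda^{(j+i)/2}\,e_w^TB_{j-1}B_i^TW^{j-i}.
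\]
For either family $F\in\{X,Y\}$, write $\widehat F_w=F_w/\|F_w\|$, and define
\[
\eta^F_v=\max_{\|f\|=1}\ \avg_{w\sim v}\,\langle f,\widehat F_w\rangle^2\ \le1 .
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:growth}
\Big\|\avg_{w\sim v}F_w\Big\|^2\le\eta_v^F\cdot\avg_{w\sim v}\|F_w\|^2 .
\end{equation}

\begin{lemma}\label{lem:partition}
For each $F\in\{X,Y\}$ there is a random partition of $V$ in which the expected fraction of edges inside pieces is at least $\frac14\E\avg_v\eta_v^F$. On the event of Lemma~\ref{lem:cost}, the piece of any vertex can be read with $O(\sqrt n)$ queries.
\end{lemma}

\begin{proof}
Let $f_v$ be a nonnegative maximizer in the definition of $\eta_v^F$. It is supported on the supports of the vectors $F_w$ with $w\sim v$. Choose one side of the bipartition at random. Give each $w$ on that side the probability distribution $\widehat F_w^2$ on coordinates, and each $v$ on the other side the distribution $f_v^2$.

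We use correlated sampling, as in~\cite{KT02}. Attach an independent exponential variable to each coordinate. Each vertex selects the coordinate that minimizes the ratio of this variable to its probability. Vertices selecting the same coordinate form a piece. Two adjacent vertices $v,w$, with distributions $f_v^2$ and $\widehat F_w^2$, agree with probability at least
\[
\frac{\sum\min\{f_v^2,\widehat F_w^2\}}{\sum\max\{f_v^2,\widehat F_w^2\}}\ge\frac{\langle f_v,\widehat F_w\rangle^2}{\big(\sum\max\{f_v^2,\widehat F_w^2\}\big)^2}\ge\frac14\langle f_v,\widehat F_w\rangle^2 .
\]
This proves the first claim.

Each coordinate is attached to a vertex, and can be selected only within distance $2L+1$ of that vertex. So the piece of $v$ is determined by the memberships in $V_1,\dots,V_L$ of the vertices within distance $6L+3$ of $v$. Finding these takes $O(\Delta^{6L}(10\Delta)^L\log n)=O(\sqrt n)$ queries.
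\end{proof}

\subsection{Analysis of the Construction}

\begin{lemma}\label{lem:clean}
Suppose that $\E\avg_v\eta_v^F\le\eta$ for both $F=X$ and $F=Y$. Then with probability at least $0.98$,
\[
|V\setminus V_L|\le N/20\qquad\text{and}\qquad\max_v\|G_Le_v\|^2\le\Lambda^{-2L}\log^3n .
\]
\end{lemma}

\begin{proof}
For $j\ge1$ we have $e_w^TG_j=\one\{w\in V_j\}\,p_{j,j-1}(w)P_j$. Hence
\begin{equation}\label{eq:Xnorm}
\sum_{j=0}^{L}\Lambda^{2j}\|e_w^TG_j\|^2\le1+2\overline m(w).
\end{equation}
By Lemma~\ref{lem:tail} and a union bound, the second conclusion holds with probability $1-o(1)$. We prove the first in three steps.

\paragraph{Step 1: the family $X$.} By~\eqref{eq:Xnorm} and Lemma~\ref{lem:tail}, we can fix $C_1$ so that
\[
\E\big[\|X_w\|^2\,\one\{\|X_w\|^2>T\}\big]\le1/\Delta\le\eta\qquad\text{for every }w .
\]
Split $\|X_w\|^2$ at $T$ in~\eqref{eq:growth}, and use $\eta_v^X\le1$ for the large part. This gives
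\begin{equation}\label{eq:strong}
\E\avg_v\Big\|\avg_{w\sim v}X_w\Big\|^2\le T\eta+\eta\le2c_1/\Lambda .
\end{equation}

\paragraph{Step 2: the family $Y$.} For $i\le j-2$,
\[
e_w^TB_{j-1}B_i^TW^{j-i}=\one\{w\in V_{j-1}\}\,p_{j-1,i}(w)\,W .
\]
Since $\|W\|\le1$, these blocks contribute at most $2\overline m(w)$ to $\|Y_w\|^2$. The blocks with $i=j-1$ are $\Lambda^{j-1/2}e_w^TG_{j-1}W$. By symmetry, $G_{j-1}W$ and $WG_{j-1}$ have the same Frobenius norm. Summed over $w$, these blocks therefore contribute exactly $\Lambda\sum_v\|\avg_{w\sim v}X_w\|^2$. By~\eqref{eq:strong} and Lemma~\ref{lem:tail},
\[
\E\avg_w\|Y_w\|^2\le C_2
\]
for an absolute constant $C_2$ that does not depend on $c_1\le1$.

\paragraph{Step 3: the removed vertices.} Let $S_v=\sum_{j\le L}m_j(v)$. By the definitions,
\[
S_v=\frac\Lambda2\Big\|\avg_{w\sim v}Y_w\Big\|^2 .
\]
Given the earlier levels, $v$ is removed at level $j$ with probability at most $m_j(v)$. So the probability that $v$ is removed while the partial sum of the $m_j(v)$ is still at most $1$ is at most $\E\min\{1,S_v\}$. Thus
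\[
\P[v\notin V_L]\le\E\min\{1,S_v\}+\P[S_v>1]\le2\,\E\sqrt{S_v}.
\]
By~\eqref{eq:growth} and Cauchy--Schwarz, the expected fraction of removed vertices is at most $2\sqrt{\Lambda\eta C_2/2}\le\sqrt{2c_1C_2}$. Fix $c_1$ so that this is at most $1/2000$, and apply Markov's inequality.
\end{proof}

\section{The Algorithm below the Threshold}

We keep the parameters of Section~\ref{sec:clean}. Let $J$ be an instance on the graph of that section, with relations $R_e$. We write $R_e(a,b)$ with the value of the vertex under discussion first, and extend $R_e$ bilinearly to probability vectors.

A \emph{fractional assignment} $z$ gives each vertex a probability vector on $\Z_q$. Its \emph{score} is
\[
\Phi(z)=\avg_{u\in V}\ \max_{a\in\Z_q}\ \avg_{e=\{u,v\}}R_e(a,z_v).
\]
We always have $\Phi(z)\le\val_J$. Indeed, sample the values on a random side from $z$, and let the other side use the maximizing values.

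\begin{proposition}\label{prop:core}
Suppose that each relation $R_e$ comes with a relation $R_e'\le R_e$ of the form $R_e'=\rho_e\one\one^T+\sigma M_e$, where $\|M_e\|\le1$. There is an algorithm making $O(n^{1-1/(30\log\Delta)})$ queries that, with probability at least $0.9$,
\begin{enumerate}
\item[(1)] accepts if some assignment $x$ satisfies a $1-\eta/16$ fraction of the $R_e$ and a $0.9$ fraction of the $R_e'$;
\item[(2)] rejects if $\val_J\le\eta/16$.
\end{enumerate}
\end{proposition}

\subsection{A Short List of Candidates}

We use subspace enumeration, which was introduced for Unique Games in~\cite{Kol11,ABS15}. Here the subspace must be small enough to enumerate against a sample, and its vectors must be cheap to evaluate.

Let $A$ be the symmetric operator on $(\mathbb R^q)^V$ given by $(Az)_u=\avg_{e=\{u,v\}}M_ez_v$, where $M_e$ is transposed when $u$ is the second variable of $e$. Then $\|A\|\le1$. Define
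\[
\bB=P_LA\,P_{L-1}A\cdots P_1A,\qquad\bG=\bB\bB^T .
\]
Each $q\times q$ block satisfies $\|\bG(u,v)\|\le G_L(u,v)$. Put
\[
\mu=\theta^{2L},\qquad \tau=\Lambda^{-2L}\log^3n,\qquad \nu=\frac{100\,\tau}{\mu^2\theta^2}.
\]
By~\eqref{eq:params}, $n^{-0.1}\le\nu\le1$.

Let $S\subseteq V$ contain each vertex independently with probability $\nu$. Let $\Pi$ be the Euclidean projection onto the set of fractional assignments; it acts on each vertex separately. The \emph{candidates} are the fractional assignments $\Pi(\bG\psi)$, where $\psi\in(\mathbb R^q)^V$ is supported on $S$ and has entries in $\frac1n\Z\cap[-n,n]$.

\begin{lemma}\label{lem:candidate}
Suppose that the conclusions of Lemma~\ref{lem:clean} hold, and that some assignment $x$ satisfies a $0.9$ fraction of the $R_e'$. With probability at least $0.99$ over $S$, some candidate has score at least $1/2$.
\end{lemma}

\begin{proof}
Let $y$ be the fractional assignment concentrated on $x$, so that $\|y\|^2=N$.

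\paragraph{Step 1: a regularized approximation.} Let $z$ minimize $\|z\|^2+\mu^{-2}\|\bG(y-z)\|^2$ over fractional assignments. Put $r=y-z$ and $\psi^*=\mu^{-2}\bG r$. The optimality condition reads $z=\Pi(\bG\psi^*)$. Comparing $z$ with $y$ gives $\|\bG r\|^2\le\mu^2N$. Since $\|r\|^2\le2N$, we obtain
\[
\|\psi^*\|^2\le N/\mu^2,\qquad\|\bB^Tr\|^2=\langle r,\bG r\rangle\le2\mu N .
\]

\paragraph{Step 2: the error is nearly invisible to $A$.} Let $r_L=P_Lr$ and $r_{j-1}=P_{j-1}Ar_j$, so that $r_0=\bB^Tr$. The sets $V_j$ are nested, so $r_{j+1}$ is supported on $V_{j-1}$. For $1\le j<L$ this gives
\[
\|r_j\|^2=\langle Ar_j,r_{j+1}\rangle=\langle r_{j-1},r_{j+1}\rangle\le\|r_{j-1}\|\,\|r_{j+1}\| .
\]
The sequence $\|r_j\|$ is thus log-convex, and
\[
\|P_LAP_Lr\|\le\|r_{L-1}\|\le\|r_L\|^{1-1/L}\|r_0\|^{1/L}\le\theta\sqrt{2N}.
\]

\paragraph{Step 3: sampling the coefficients.} We use Maurey's empirical method~\cite{Pis81}. Let $\psi'$ equal $\psi^*/\nu$ on $S$, and $0$ elsewhere. Then
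\[
\E_S\|\bG(\psi'-\psi^*)\|^2\le\frac1\nu\sum_v\|G_Le_v\|^2\,\|\psi^*_v\|^2\le\frac{\tau N}{\nu\mu^2}=\frac{\theta^2N}{100}.
\]
So $\|\bG(\psi'-\psi^*)\|\le\theta\sqrt N$ with probability at least $0.99$. The entries of $\psi'$ are at most $\sqrt N/(\mu\nu)\le n$ in absolute value. Rounding them to multiples of $1/n$ changes $\bG\psi'$ by $o(1)$ in norm. As $\Pi$ is a contraction, we obtain a candidate $\tilde z$ with $\|\tilde z-z\|\le2\theta\sqrt N$. By Step 2,
\[
\|P_LAP_L(y-\tilde z)\|\le4\theta\sqrt N .
\]

\paragraph{Step 4: the score.} In the definition of $\Phi(\tilde z)$, choose $a=x_u$, replace $R_e$ by $R_e'$, and keep only the edges inside $V_L$. These are at least a $0.9$ fraction of the edges, so $x$ satisfies $R_e'$ on at least a $0.8$ fraction of all edges within them. Both $y_v$ and $\tilde z_v$ sum to one, so replacing $y_v$ by $\tilde z_v$ does not affect the terms $\rho_e\one\one^T$. Therefore
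\[
\Phi(\tilde z)\ge0.8-\frac\sigma N\langle y,P_LAP_L(y-\tilde z)\rangle\ge0.8-4\sigma\theta>\frac12 .\qedhere
\]
\end{proof}

\subsection{The Two Tests}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The algorithm accepts if either of the following tests accepts.

\paragraph{Test 1: small pieces.} For each $F\in\{X,Y\}$, consider this experiment. Run the cleaning procedure, draw the partition of Lemma~\ref{lem:partition}, and give each piece an optimal assignment. Then check whether a uniformly random edge lies inside a piece and is satisfied. Estimate the success probability to within $\eta/32$, using $O(\eta^{-2})$ independent repetitions. Accept if either estimate is at least $\eta/8$.

\paragraph{Test 2: enumeration.} Run the cleaning procedure once, and draw $S$. Sample $O((|S|+1)\,q\log n)$ uniform vertices, and use them to estimate the scores of all candidates. Accept if some estimate is at least $1/3$. There are at most $(2n^2+1)^{q|S|}$ candidates. By Hoeffding's inequality, all estimates are within $0.1$ of the true scores with probability at least $0.99$.

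\paragraph{Soundness.} Every quantity being estimated is at most $\val_J$. So if $\val_J\le\eta/16$, both tests reject unless an estimate fails.

\paragraph{Completeness.} Let $x$ be as in (1). Suppose that $\E\avg_v\eta_v^F>\eta$ for some $F\in\{X,Y\}$. On each piece, the optimal assignment does at least as well as $x$. By Lemma~\ref{lem:partition}, the success probability in Test 1 is then at least $\eta/4-\eta/16$, and Test 1 accepts. Otherwise Lemmas~\ref{lem:clean} and~\ref{lem:candidate} apply, and Test 2 accepts with probability at least $0.96$.

\paragraph{Query complexity.} Test 1 uses $O(\sqrt n)$ queries. For Test 2, the value of every candidate at a vertex $v$ is determined by the block rows of $\bB$ at $v$ and at the vertices of $S$. So it suffices to compute the rows at $S$ and at the neighbors of the sampled vertices. By Lemma~\ref{lem:cost}, one row costs
\[
\sum_{k=0}^L\Delta^k\cdot O\big((10\Delta)^{L-k}\log n\big)=O\big((10\Delta)^L\log n\big)
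\]
queries. We have $|S|=O(\nu n)$ with probability $0.99$. By~\eqref{eq:params}, the total cost is then
\[
O\big(\nu n\,(10\Delta)^L\log^2n\big)=O\bigg(n\Big(\frac{10\Delta}{\Lambda^2\theta^4}\Big)^L\log^5n\bigg)=O\big(2^{-L}n\log^5n\big),
\]
which is within the claimed bound. The algorithm stops and rejects if it exceeds this budget. All failure probabilities together are less than $0.1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $c$ so that $s\le\eta/3520$, and replace $I$ by the instance $J$ of Lemma~\ref{lem:regular}. If $\val_I\ge1-s$, then $\val_J\ge1-\eta/16$. If $\val_I\le s$, then $\val_J\le\eta/16$ with probability $1-o(1)$. Recall also that $\log\Delta=O(\log q)$.

In case (1), apply Proposition~\ref{prop:core} with $R_e'=R_e$.

In case (2), our parameters satisfy $10\eta q\le480q/(C_0\sigma^4\log^5q)\le\sigma$. Obtain $R_e'$ by erasing every row and every column of $R_e$ that contains more than $\sigma$ ones. Then $\|R_e'\|\le\sigma$, so we may take $\rho_e=0$. Before running the algorithm of Proposition~\ref{prop:core}, estimate the score of the uniform fractional assignment to within $\eta/32$, and accept if the estimate is at least $\eta/8$. This does not affect soundness.

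For completeness, let $x$ satisfy a $1-\eta/16$ fraction of $J$. We may assume that the uniform score is at most $\eta/4$, since otherwise we have already accepted. Then for a random edge $e$ with a random endpoint $u$, the expected number of values that $R_e$ allows next to $x_u$ is at most $\eta q/4$. By Markov's inequality, this number exceeds $\sigma$ with probability at most $1/40$. So the erasures affect $x$ on at most a $1/20$ fraction of the edges. Hence $x$ satisfies a $0.9$ fraction of the $R_e'$, and Proposition~\ref{prop:core} applies.
\end{proof}

\appendix

\section{Making the Instance Regular}\label{app:regular}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Each side of $J$ is a copy of the multi-set of constraints of $I$. Repeat the following $\Delta$ times. Choose a uniform permutation $\pi$ of the constraints that preserves their first variables. Independently choose a uniform permutation $\pi'$ that preserves their second variables. For each constraint $e$, join the left vertex $\pi(e)$ to the right vertex $\pi'(e)$ with the relation of $e$.

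Give each left vertex the value of its first variable, and each right vertex the value of its second variable. This shows $\val_J\ge\val_I$. Vertices of $J$ can be named by a side, a variable and a position in a sorted list of that variable's constraints. Thus uniform vertices are obtained by rejection sampling, and the edges at a vertex by reading $O(\Delta)$ variables. The same naming lets us select each vertex independently with a given probability $\nu$, using $O(\nu n)$ expected queries.

Now fix an assignment to $J$, and let $X$ be the number of edges it satisfies. Assign each variable of $I$ the value of a random left copy or of a random right copy, with probability $1/2$ each. (If the chosen kind of copy does not exist, use any value.) This shows $\E X\le4\Delta m\,\val_I$.

A uniform permutation of $k$ elements takes prescribed values at $j$ points with probability at most $(k-j)!/k!\le(e/k)^j$. Hence any $t$ edges are all satisfied with probability at most $e^{2t}$ times the product of their individual probabilities. So for every integer $t\ge e^4\,\E X$,
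\[
\P[X\ge t]\le e^{2t}(\E X)^t/t!\le e^{-t}.
\]
Let $t$ be the least integer above $\max\{220\,\Delta m\,\val_I,\ 3m\log q\}$, and take a union bound over the $q^{2m}$ assignments.
\end{proof}

\section{Random Regular Graphs}\label{app:random}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
An edge is specified by its left endpoint and its matching. Any $m$ specified edges all end in a given set of at most $k$ right vertices with probability at most $(2k/n)^m$.

(1) A nonempty core with $m$ edges has $m\ge2$, and touches at most $k=\min\{\lfloor m/2\rfloor,n/2\}$ vertices on each side. The expected number of such cores is therefore at most
\[
\binom{n/2}{k}^2\binom{\Delta k}{m}\Big(\frac{2k}{n}\Big)^m\le e^{2k}\Big(\frac{2k}{n}\Big)^{m-2k}(e\Delta)^m\le(e^2\Delta)^m .
\]

(2) The probability that some set of $k$ vertices spans at least $2k$ edges is at most
\[
\binom nk\binom{\Delta k}{2k}\Big(\frac{2k}{n}\Big)^{2k}\le\Big(\frac{e^3\Delta^2k}{n}\Big)^k .
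\]
The sum of these bounds over $1\le k\le n/(2e^3\Delta^2)$ is $o(1)$.
\end{proof}

\end{document}
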